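# No-go theorems for device-independent security against a single relativistic causal eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relativistic causality forbids faster-than-light messages, but it lets a measurement setting alter distant correlations. Salazar *et al.* showed that two cooperating eavesdroppers can use this freedom to defeat key distribution from a fixed measurement. They asked whether one eavesdropper suffices and whether all protocols fail. We answer both questions in Minkowski space-time. One eavesdropper with no input learns the key of every protocol that discloses its settings, for any number and arrangement of honest parties. If she may choose an input after the public discussion, she breaks every protocol in the parallel measurement scenario: when the parties always agree, she guesses the whole key with probability at least 3/4, whatever its length. Two eavesdroppers break every protocol in every scenario. Two explicit secure protocols show that the conditions on the single eavesdropper cannot be dropped.

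### Introduction

Device-independent cryptography aims to derive secrecy from observed statistics and a small set of physical principles. The no-signaling constraints are known to be enough for key distribution [1–4]. For three or more systems, however, they demand more than relativity does. A setting may change the correlation between distant outputs, provided that those outputs can be compared only in the future of the setting [5, 6]. Correlations obeying this weaker rule are called *relativistic causal* (RC).

Horodecki and Ramanathan [6] gave the first RC attacks, including one in which a suitably placed eavesdropper learns honest outputs in two-party key distribution. Salazar *et al.* [7] then proved a no-go theorem for every no-signaling device. Their theorem needs two eavesdroppers. It covers protocols made of one fixed measurement followed by local operations and public communication (MDLOPC). They left the removal of both restrictions open.

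Eckstein *et al.* [8] have since found jamming attacks on arbitrarily many parties in particular configurations. Ramanathan *et al.* [9] broke protocols for bit commitment and secret sharing. Whether a physical mechanism could produce such correlations is debated [8–10]. Here, as in [7], the adversary may use any RC correlation.

### Main results

We strengthen the theorem of [7] in both the number of eavesdroppers and the class of protocols. The central result is Theorem 2, which uses one eavesdropper and covers every protocol of the parallel scenario. We also show where such no-go theorems stop.

| Protocols | One eavesdropper, no input | One eavesdropper, delayed input | Two eavesdroppers, no input |
|---|---|---|---|
| Disclosed settings, any arrangement | all broken (Thm. 1) | all broken (Thm. 1) | all broken (Prop. 2) |
| Arbitrary, parallel scenario | a secure one exists (Thm. 3) | all broken (Thm. 2) | all broken (Prop. 2) |
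| Arbitrary, any arrangement | a secure one exists (Thm. 3) | a secure one exists (Thm. 4) | all broken (Prop. 2) |

The theorem of [7] is a special case of the upper right entry. All our no-go bounds hold for finite runs. The proofs are in the Supplementary Material.

### Relativistic causality and security

We work in $1+3$ dimensional Minkowski space-time with $c=1$, and write $J^+(p)$ for the causal future of $p$. A *box* $Q(\mathbf a|\mathbf x)$ has an input $x_i$ and an output $a_i$, from finite alphabets, at each of the distinct events $p_1,\dots,p_m$. It is RC [6, 7] if the marginal of the outputs in a nonempty set $S$ depends on $x_j$ only when

$$\bigcap_{i\in S}J^+(p_i)\subseteq J^+(p_j).\tag{1}$$

Every no-signaling box is RC.

The events are divided among $M\ge2$ honest parties. In the *parallel scenario* each party has one event, at which it may measure any number of systems with any settings. A *protocol* is any finite procedure that uses the box, independent private randomness and authenticated public messages. Inputs may be adaptive and may stay secret. The transcript $\tau$ ends in acceptance or abort. On acceptance each party $\mu$ outputs a key $K_\mu\in\{1,\dots,d\}$, and on abort it outputs $\perp$. The *agreement probability* is

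$$\eta=\Pr[K_1=\dots=K_M\ne\perp].$$

The eavesdropper, Eve, holds an *extension* of $Q$. This is an RC box $P(\mathbf a,e|\mathbf x,z)$ with one further event $E$, whose honest marginal is $Q$ for every $z$. No test by the honest parties can therefore reveal it. We require $E\notin J^+(p_i)$ for all $i$, since otherwise (1) would allow her device simply to print honest data. We distinguish two models.

- **No input.** Eve only reads $e$. This includes an input chosen before she hears any message, which can be absorbed into $e$.
- **Delayed input.** Eve keeps her device and sets $z=z(\tau)$. This is the usual convention for no-signaling adversaries [3, 4, 11]. The box must still obey the constraints belonging to $E$.

A protocol is *$\varepsilon$-secure* against an attack if the keys differ with probability at most $\varepsilon$ and each party's key $K$ satisfies

$$\frac12\sum_{\tau\text{ accepting}}\ \sum_{k,e}\Big|\Pr[K=k,\tau,e]-\frac1d\Pr[\tau,e]\Big|\le\varepsilon .\tag{2}$$

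In that case the probability that the run is accepted and Eve guesses $K$ is at most $1/d+\varepsilon$.

### Determinism for one distant observer

Fix a unit vector $\mathbf n$ and order the honest events by the retarded time $u(t,\mathbf r)=t-\mathbf n\cdot\mathbf r$. Place Eve far away along $\mathbf n$. Condition (1) then lets every input influence the correlation between Eve and any output later in this order (Appendix A). This gives the following.

**Proposition 1.** *Every RC box $Q$, on any finite set of events, has an extension by one event $E$, spacelike to all the others and without input, in which the honest outputs are a function of $\mathbf x$ and $e$. More precisely, when the events are numbered by increasing $u$,*

$$a_i=F_i(x_1,\dots,x_i,e).$$

Deterministic models with a preferred time order go back to Bohm [12], and their danger to cryptography was noted in [13]. Proposition 1 says that relativistic causality lets one spacelike observer read all the hidden variables of such a model, wherever the honest parties stand.

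### No-go theorems for a single eavesdropper

A protocol *discloses its settings* if every accepting transcript determines $\mathbf x$. MDLOPC protocols do so, because their settings are fixed in advance. So do sequential and adaptive protocols that announce their measurement bases.

**Theorem 1 (Disclosed settings).** *Let $Q$ be any RC box, and give Eve the extension of Proposition 1. In every protocol that discloses its settings, she guesses the accepted key of one party with probability at least $\eta$. Hence $\varepsilon\ge\eta-1/d$.*

In particular, every no-signaling $P_{AB}$ has an extension to one eavesdropper whose distillable key $K_D^{RC}$, as defined in [7], is zero.

Secret settings can hide the outputs from this attack. A delayed input overcomes them.

**Theorem 2 (All protocols in the parallel scenario).** *Let $M\ge2$ parties share any no-signaling box $Q$, with one event each, at arbitrary positions. For every protocol there is an extension by one spacelike event with which Eve, using a delayed input, guesses the accepted key of one party with probability at least*

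$$\varphi(\eta)=\begin{cases}\eta-\tfrac14,&\eta\ge\tfrac12,\\[2pt] \eta^2,&\eta\le\tfrac12.\end{cases}$$

*Hence $\varepsilon\ge\varphi(\eta)-1/d$. In particular, no protocol with $\eta\ge1-\varepsilon$ produces even one $\varepsilon$-secure bit if $\varepsilon<1/8$.*

Taking $Q=P_{AB}^{\otimes N}$ shows that the key rate vanishes for all protocols of this scenario. Here Eve's device is adapted to the protocol and is correlated with the $N$ copies jointly.

Delayed inputs were used against privacy amplification in [11], and against a particular protocol structure in [4]. Our attack needs no such structure. Eve enters the transcript, and her device tries to return the key. It must do so with an output distribution that is independent of the honest settings. We show that enforcing this independence costs at most $1/4$ in success probability.

### One eavesdropper versus two

For two eavesdroppers, the secret-sharing box of [7] needs only a different analysis to cover everything.

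**Proposition 2.** *Every RC box has an extension by two events without inputs, spacelike to all honest events, with the following property. In every protocol, the two eavesdroppers together guess the accepted key of one party with probability at least $\eta$.*

One eavesdropper is strictly weaker. First, Theorem 1 fails without disclosed settings, and Theorem 2 fails without the delayed input.

**Theorem 3.** *There is a two-party protocol in the parallel scenario, using $n$ rounds of measurement and producing $\Omega(n)$ key bits, with the following properties. It is $\varepsilon_n$-secure, with $\varepsilon_n\to0$, for every RC box and every extension to one eavesdropper without input. With suitable quantum devices, which may have a small constant error rate, it accepts with probability tending to one.*

The protocol uses the magic square and keeps the measurement contexts secret. The magic square was used for key distribution in [14, 15]. Secret settings were proposed in [13] as a defense against Bohm's model. Our proof applies to every box and uses only the fact that Eve's own output is independent of the settings.

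Second, Theorem 2 fails outside the parallel scenario.

**Theorem 4.** *For every $d$ and $\varepsilon>0$ there is a two-party protocol with timelike ordered rounds that is $\varepsilon$-secure for every RC box and every extension to one eavesdropper with delayed input. With independent copies of a suitable no-signaling box, it accepts with probability at least $1-\varepsilon$.*

This protocol takes its key from the inputs, as in [16], and stops at a random round, as in [4]. The new ingredient is an acceptance rule that each party applies to its own output, but whose joint success probability depends almost only on the inputs.

### Concluding Remarks

The failure of security found in [7] needs neither a coalition nor a fixed measurement. In the parallel scenario, with the usual delayed choice of Eve's input, one eavesdropper defeats every protocol. A second eavesdropper matters only when the honest parties keep settings secret and, in addition, Eve cannot delay or the parties leave the parallel scenario.

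We do not know whether the constant $3/4$ is optimal, and we have not optimized the small rate in Theorem 3. We do not claim that the honest box of Theorem 4 is quantum. Whether sequential quantum devices can resist one eavesdropper with delayed input remains open, as does the extension to curved space-times.

## Supplementary Material

Appendix A contains the geometry. Appendices B and C prove the no-go results. Appendices D and E give the two secure protocols.

### Appendix A: Placing the eavesdroppers

For two distinct events, the unit vectors $\mathbf n$ giving equal values of $u$ form at most a circle on the sphere. We can therefore choose $\mathbf n$ and number the events so that

$$u(p_1)<\dots<u(p_m).\tag{3}$$

**Lemma 1.**

1. *If, for some $\mathbf n$, $u(p)>u(p')$ for all $p'$ in a finite set $S$, then $\bigcap_{p'\in S}J^+(p')\not\subseteq J^+(p)$.*
2. *Given (3), there is an event $E$, spacelike to every $p_i$, such that $J^+(E)\cap J^+(p_j)\subseteq J^+(p_i)$ whenever $i\le j$.*
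3. *There are events $E_1,E_2$, spacelike to every $p_i$, such that $J^+(E_1)\cap J^+(E_2)\subseteq J^+(p_i)$ for all $i$.*

*Proof.* Let $\xi=(1,\mathbf n)$, so that $u(\xi)=0$. We use three facts.

(a) If $q\in J^+(p)$, then $u(q)\ge u(p)$. The inequality is strict for timelike separation. This follows from $\mathbf n\cdot\mathbf r\le|\mathbf r|$.

(b) If $u(q)>u(p)$, then $q+\lambda\xi\in J^+(p)$ for all large $\lambda$. Indeed, for $q-p=(t,\mathbf r)$,

$$(t+\lambda)^2-|\mathbf r+\lambda\mathbf n|^2=t^2-|\mathbf r|^2+2\lambda\,[u(q)-u(p)],$$

and both this expression and $t+\lambda$ are eventually positive.

(c) If $q$ lies on the segment from $p$ to $p'$, then $J^+(p)\cap J^+(p')\subseteq J^+(q)$. This is convexity of the future cone.

For part 1, choose $q$ with $\max_S u<u(q)<u(p)$. For large $\lambda$, the point $q+\lambda\xi$ lies in the future of all of $S$ by (b). It lies outside $J^+(p)$ by (a).

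For part 2, choose a point $o$ with $u(o)<u(p_1)$ and put $E=o+R\xi$. Fix $s\in(0,1)$ so small that $u((1-s)p_j+so)>u(p_i)$ for all $i<j$. By (b), for large $R$ and all $i<j$,

$$(1-s)p_j+sE=(1-s)p_j+so+sR\xi\in J^+(p_i).$$

Fact (c) gives the inclusion, and the case $i=j$ is trivial. By (a), $E$ is not in the future of any $p_i$. For large $R$ its time coordinate exceeds theirs, so it is not in their past either.

For part 3, take $q\in\bigcap_iJ^+(p_i)$ and $E_{1,2}=q\pm(0,R\mathbf n)$ with $R$ large, and apply (c). ∎

### Appendix B: Attacks without an input

Write $\mathbf x^\mu,\mathbf a^\mu$ for the inputs and outputs of party $\mu$. Let $f_\mu(\mathbf x^\mu,\mathbf a^\mu,\tau,k_\mu)$ be the probability that this party produces the stated inputs, messages and key when it receives the stated outputs and incoming messages. The probability is over its private randomness, so $f_\mu$ depends only on the protocol. Since the parties' randomness is independent, a run has the distribution

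$$\Pr[\mathbf x,\mathbf a,e,\tau,\mathbf k]=P(\mathbf a,e|\mathbf x,z(\tau))\prod_{\mu=1}^M f_\mu(\mathbf x^\mu,\mathbf a^\mu,\tau,k_\mu).\tag{4}$$

**Lemma 2.** *Suppose that on accepting runs the inputs and outputs of some party are a function of $(e,\tau)$. Then Eve guesses the accepted key of another party with probability at least $\eta$.*

*Proof.* Call the first party 1. By (4), conditioned on all the other variables, $K_1$ has a distribution proportional to $f_1(\mathbf x^1,\mathbf a^1,\tau,\cdot)$. Eve knows this distribution and draws her guess $K_E$ from it. On accepting runs, $(K_E,K_2)$ then has the same distribution as $(K_1,K_2)$. Thus $\Pr[K_E=K_2\ne\perp]\ge\eta$. ∎

*Proof of Proposition 1.* The idea is to run the box in the order (3) and give Eve all the randomness it uses.

By Lemma 1(1), the marginal of $a_1,\dots,a_i$ does not depend on any $x_j$ with $j>i$. Therefore

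$$Q(\mathbf a|\mathbf x)=\prod_{i=1}^m Q(a_i|x_{\le i},a_{<i}),\tag{5}$$

where conditionals on events of probability zero are chosen arbitrarily.

Let $e$ be a table containing an independent sample from $Q(\cdot|x_{\le i},a_{<i})$ for every $i$ and every value of $(x_{\le i},a_{<i})$. Given $\mathbf x$, read $a_1,a_2,\dots$ from the table in turn. This defines functions $a_i=F_i(x_{\le i},e)$. Put

$$P(\mathbf a,e|\mathbf x)=\Pr[e]\prod_i\mathbf 1\{a_i=F_i(x_{\le i},e)\}.$$

By (5), the honest marginal is $Q$.

Place $E$ as in Lemma 1(2), and check (1) for each set $S$.

- If $E\notin S$, the condition holds because $Q$ is RC.
- If $S=\{E\}$, the marginal is $\Pr[e]$, which depends on no input.
- Otherwise, let $p_j$ be the last honest event of $S$. The marginal depends only on the $x_i$ with $i\le j$. These dependences are allowed, since $J^+(E)\cap J^+(p_j)\subseteq J^+(p_i)$. ∎

*Proof of Theorem 1.* Eve obtains $\mathbf x$ from $\tau$ and computes $\mathbf a$ from $\mathbf x$ and $e$. Now apply Lemma 2. ∎

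For the rate $K_D^{RC}$ of [7], apply Proposition 1 to one copy of $P_{AB}$. On $N$ independent copies of this extension, Eve holds $N$ tables and again computes every output. The security condition of [7] requires $\eta\to1$ and $\varepsilon\to0$. With $\varepsilon\ge\eta-1/d$, this forces $d=1$ for large $N$, so the rate is zero.

*Proof of Proposition 2.* We use the one-time pad of [7]. Identify the set of pairs $(\mathbf x,\mathbf a)$ with a cyclic group. Draw $\mathbf a$ from $Q(\cdot|\mathbf x)$, draw $e_1$ uniformly, and set $e_2=e_1+(\mathbf x,\mathbf a)$. Place the eavesdroppers as in Lemma 1(3).

A set containing both eavesdroppers may depend on every input. Either share alone is uniform and independent of the honest data, so all other sets inherit (1) from $Q$. The difference $e_2-e_1$ reveals $(\mathbf x,\mathbf a)$, and Lemma 2 applies. ∎

### Appendix C: The no-go theorem for all protocols in the parallel scenario

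*Proof of Theorem 2.* We compare the real experiment with one in which a single party's device is decoupled from the others. The second experiment supplies the output distribution of Eve's device.

**Step 1: Notation.** Call the owner of $p_1$ in (3) Bob, with input $y$ and output $b$. Write $x,a$ for the inputs and outputs of all the other parties together, and call one of those parties Alice.

Let $g_k(y,b,\tau)$ be Bob's factor in (4), with key $k$. Let $f_k(x,a,\tau)$ be the product of the other factors, with Alice's key equal to $k$ and the remaining keys summed over. The index $k$ includes $\perp$. We consider only pairs with $Q(b|y)>0$, and define

$$h_k(y,b,\tau)=\sum_{x,a}\frac{Q(a,b|x,y)}{Q(b|y)}f_k(x,a,\tau),\qquad H_k(\tau)=\sum_{x,a}Q(a|x)f_k(x,a,\tau).$$

The symbols $g,h,H$ denote the sums over $k$. By (4),

$$\Pr[y,b,\tau,K_B=k,K_A=k']=Q(b|y)\,g_k\,h_{k'}.\tag{6}$$

Since $Q$ is no-signaling,

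$$\sum_bQ(b|y)\,h_k(y,b,\tau)=H_k(\tau)\qquad\text{for every }y.\tag{7}$$

The same protocol can be run on the no-signaling box $Q(a|x)Q(b|y)$. The probabilities of that experiment sum to one, so

$$\sum_{y,b,\tau}Q(b|y)\,g(y,b,\tau)\,H(\tau)=1.\tag{8}$$

**Step 2: Eve's device.** Her input $z$ ranges over transcripts, and her output ranges over keys. If $H(z)=0$, the device outputs $\perp$. Otherwise put

$$w_k(y,b,z)=\frac{h_k(y,b,z)}{\max\{h(y,b,z),H(z)\}}.$$

Define

$$\rho(y,b,z)=1-\sum_kw_k,\qquad \delta_k(y,z)=\frac{H_k(z)}{H(z)}-\sum_bQ(b|y)\,w_k .$$

We have $\rho\ge0$ because $\sum_k h_k=h$. We have $\delta_k\ge0$ by (7), because $w_k\le h_k/H$. Also

$$\delta:=\sum_k\delta_k=\sum_bQ(b|y)\,\rho .$$

Now set

$$W(k|y,b,z)=w_k+\rho\,\frac{\delta_k}{\delta}.$$

If $\delta=0$, then $\rho=0$ and we omit the second term. In both cases $W$ is a probability distribution over $k$, and

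$$W(k|y,b,z)\ge w_k,\qquad \sum_bQ(b|y)\,W(k|y,b,z)=\frac{H_k(z)}{H(z)}.\tag{9}$$

The extension is

$$P(a,b,e|x,y,z)=Q(a,b|x,y)\,W(e|y,b,z).$$

**Step 3: Causality.** Place $E$ as in Lemma 1(2). There are four kinds of sets $S$.

- If $E\notin S$, the marginal is one of $Q$. It depends only on inputs in $S$.
- If $S$ contains $E$ and $p_1$, the marginal is a marginal of $Q$ multiplied by $W$. It too depends only on inputs in $S$.
- If $S=\{E\}$, the marginal depends only on $z$, by (9).
- If $S$ contains $E$ and some $p_j$ with $j>1$, but not $p_1$, the marginal depends only on $y$ and the inputs in $S$. Dependence on $y$ is allowed, since $J^+(E)\cap J^+(p_j)\subseteq J^+(p_1)$.

Thus $P$ is RC. The same check holds if $E$ is moved into its own causal future, for instance to a point where Eve has received the transcript.

**Step 4: Success probability.** Eve enters $z=\tau$ and takes $e$ as her guess of Bob's key. Terms with $h=0$ do not contribute and are omitted below. For the remaining terms, $H>0$ by (7). From (6) and (9),

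$$\begin{aligned}\Pr[e=K_B\ne\perp]&=\sum_{y,b,\tau}\sum_{k\ne\perp}Q(b|y)\,g_k\,h\,W(k|y,b,\tau)\\&\ge\sum_{y,b,\tau}\sum_{k\ne\perp}Q(b|y)\,g_k\,h_k\,\min\{1,h/H\}.\end{aligned}\tag{10}$$

For $0\le s\le\frac12$ we have both $1\ge2s$ and $h/H+s^2H/h\ge2s$. Hence

$$\min\{1,h/H\}\ge2s-s^2H/h.$$

Insert this into (10). For the first term, (6) gives

$$\sum_{y,b,\tau}\sum_{k\ne\perp}Q(b|y)\,g_kh_k=\Pr[K_A=K_B\ne\perp]\ge\eta.$$

For the second, $\sum_kg_kh_k\le gh$ and (8) give

$$\sum_{y,b,\tau}\sum_{k\ne\perp}Q(b|y)\,g_kh_k\,\frac Hh\le\sum_{y,b,\tau}Q(b|y)\,gH=1.$$

Eve therefore succeeds with probability at least $2s\eta-s^2$. The choice $s=\min\{\eta,\frac12\}$ gives $\varphi(\eta)$.

Finally, suppose $d\ge2$, $\eta\ge1-\varepsilon$ and $\varepsilon<\frac18$. Then $\varepsilon\ge\varphi(\eta)-\frac12\ge\frac14-\varepsilon$, a contradiction. ∎

### Appendix D: A quantum protocol secure against one eavesdropper without input

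We use two published results.

- **Parallel repetition** ([17], Theorem 1.1). A two-player game is a *projection game* if, for each pair of questions, one designated player's answer leaves at most one winning answer for the other. If its classical value is at most $\rho$, the classical value of $N$ parallel copies is at most $\big(2\sqrt\rho/(1+\rho)\big)^{N/2}$.
- **Leftover hashing** [18]. Suppose a string can be guessed from classical side information with probability at most $P_g$. Then its two-universal hash to $\ell$ bits is within total variation distance $\frac12\sqrt{2^\ell P_g}$ of uniform, jointly with the side information and the hash function.

A *context* is a row or a column of a $3\times3$ array. A *valid filling* assigns bits to the three cells of a context, with even parity for a row and odd parity for a column. In each round a device receives a context and returns two bits. Its owner completes them to a valid filling.

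Put $\kappa=7\times10^{-5}$. Fix $q\in(0,\frac12)$ with $h_2(q)<\kappa$, where $h_2$ is the binary entropy. For large $n$, set

$$N=\lfloor n/4\rfloor,\quad\lambda=\sqrt N,\quad L=\lceil Nh_2(q)+\lambda\rceil,\quad \ell=\lfloor\kappa N-L-1-2\lambda\rfloor .$$

**Protocol.**

1. Alice and Bob privately choose uniform contexts $s_1,\dots,s_n$ and $t_1,\dots,t_n$. Each enters all $n$ contexts at one event.
2. Alice announces a uniformly random cell $v_i\in s_i$ for each $i$. Bob announces the set $I$ of the first $N$ indices with $v_i\in t_i$, and aborts if there are fewer. Their bits in the cells $v_i$, $i\in I$, form strings $\alpha$ and $\beta$.
3. Alice announces a random two-universal hash function to $L$ bits, and its value on $\alpha$. Bob looks for strings with this hash value within Hamming distance $qN$ of $\beta$. If there is exactly one, he adopts it. Otherwise he aborts.
4. They apply a fresh public two-universal hash function to obtain $\ell$ key bits each.

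*Proof of Theorem 3.* The idea is that no filling of the whole array is valid in every context. Alice's bit therefore cannot be a function of the announced cell and Eve's output alone.

**Step 1: A game.** Choose $(v,s,t)$ uniformly from the 36 triples with $v\in s\cap t$, where $s=t$ is allowed. The first player receives $(s,t)$ and returns a valid filling of $s$. The second receives $v$ and returns a bit. They win if they agree on $v$. This is a projection game.

A deterministic strategy of the second player fills the whole array. The row conditions require even total parity and the column conditions require odd total parity, so some context $s$ is filled invalidly. The first player's answer to $(s,s)$ differs from that filling at some $v\in s$, and they lose on $(v,s,s)$. The value is thus at most $35/36$. By parallel repetition, the value of $N$ copies is at most

$$(5040/5041)^{N/4}\le2^{-\kappa N}.\tag{11}$$

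**Step 2: Secrecy.** Condition (1) for $S=\{E\}$ makes $e$ independent of the contexts, and hence of all the triples $(v_i,s_i,t_i)$. Consider runs that pass protocol step 2. Condition on $e$, on $I$, and on the triples outside $I$. The triples in $I$ are then independent, and each is uniform on the 36 possibilities.

Under this conditioning, Alice's fillings on $I$ are a random function of $(s_i,t_i)_{i\in I}$, with no further dependence on the cells. Eve's guess of $\alpha$ is a function of $(v_i)_{i\in I}$. Together they form a classical strategy for $N$ copies of the game. By (11), she guesses $\alpha$ with probability at most $2^{-\kappa N}$.

Protocol step 3 reveals an independent hash function, $L$ hash bits and one abort bit. This raises her guessing probability by a factor of at most $2^{L+1}$. Leftover hashing then bounds (2) for Alice's key by $2^{-\lambda}$.

**Step 3: Correctness.** Bob adopts a wrong string only if some string other than $\alpha$ in his Hamming ball has the same hash as $\alpha$. For any box, this has probability at most $2^{Nh_2(q)-L}\le2^{-\lambda}$. The quantity (2) for his key exceeds that for Alice's by at most this amount. So $\varepsilon_n=2^{1-\lambda}$ suffices.

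**Step 4: Honest devices.** In each round let the parties share two maximally entangled qubit pairs. Alice measures the Peres–Mermin observables [19] of her context,

$$\begin{matrix}I\otimes Z&Z\otimes I&Z\otimes Z\\ X\otimes I&I\otimes X&X\otimes X\\ -X\otimes Z&-Z\otimes X&Y\otimes Y\end{matrix}$$

and Bob measures the transposed observables of his. The observables in a context commute. Their product is $+1$ in each row and $-1$ in each column, and the two parties agree on every shared cell.

Each round has $v_i\in t_i$ with probability $1/3$, so protocol step 2 aborts with vanishing probability. The same holds for protocol step 3 if the kept bits have independent errors at any fixed rate below $q$. The key rate $\ell/n$ tends to $(\kappa-h_2(q))/4>0$. ∎

### Appendix E: A sequential protocol secure against one eavesdropper with delayed input

Fix an integer $D\ge\max\{4,6/\varepsilon\}$, and put $\Lambda=dD$ and $\gamma=1/D$. There are $n$ rounds. Both events of each round lie in the timelike future of both events of the previous round.

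In round $i$, Alice and Bob enter fresh uniform inputs $x_i,y_i\in\{1,\dots,d\}$ and obtain $a_i,b_i\in\mathbb Z_D$. The round is *good* if

$$a_i-b_i\equiv\mathbf 1\{x_i=y_i\}\pmod D,$$

and *bad* otherwise. The honest box draws $b_i$ uniformly and makes the round good. Both of its marginals are uniform, so it is no-signaling.

**Protocol.** After measuring, the parties examine the rounds in order. For each round they toss a public coin.

- With probability $1-\gamma$ they *test*. They announce the inputs and outputs of the round, and abort if it is bad.
- With probability $\gamma$ they *attempt*. They choose a public uniform $r\in\mathbb Z_D$, and reduce $a_i+r$ and $b_i+r$ to integers $a',b'\in\{0,\dots,D-1\}$. Alice says "yes" with probability $\Lambda^{a'-D}$, and Bob says "yes" with probability $\Lambda^{-b'}$. If both do, they stop and accept with keys $x_i$ and $y_i$.

They abort if the rounds run out.

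*Proof of Theorem 4.* In a good round, the chance that both say "yes" almost always equals

$$w(x,y)=\Lambda^{\mathbf 1\{x=y\}-D}.$$

This weight favors equal inputs and does not involve the outputs. We show that replacing the true probability by $w$ changes little and gives a perfectly secret key.

**Step 1: The causal constraint.** Let $p$ be an event of round $i$ or later. Since $E\notin J^+(p)$, we have $u(E)<u(p)$ when $\mathbf n$ points from the spatial position of $p$ to that of $E$. If the positions coincide, any $\mathbf n$ works. Events of rounds before $i$ also have smaller $u$ than $p$, by fact (a).

By Lemma 1(1), for every fixed $z$, the pair $(x_i,y_i)$ is therefore independent of $e$ and the data of the earlier rounds, taken jointly.

**Step 2: A comparison measure.** An accepting transcript has the form $\tau=(\sigma,r)$, where $\sigma$ is the discussion preceding the accepted round $i$. Write $\mathbb E_z$ and $\Pr_z$ for the experiment with Eve's input fixed to $z$. The true weight of an accepting run with keys $x,y$ is

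$$R(\tau,e,x,y)=\frac\gamma D\,\mathbb E_{z(\tau)}\!\left[\mathbf 1\{\sigma,e,x_i=x,y_i=y\}\,\Lambda^{a'-b'-D}\right].$$

Define $R'$ by replacing $\Lambda^{a'-b'-D}$ with $w(x,y)$. By Step 1,

$$R'(\tau,e,x,y)=\frac{\gamma}{Dd^2}\,{\Pr}_{z(\tau)}[\sigma,e]\;w(x,y).$$

All row and column sums of $w$ are equal. So under $R'$, each key is uniform and independent of $(\tau,e)$. The fraction of the total mass $\|R'\|_1$ on $x\ne y$ is $(d-1)/(\Lambda+d-1)\le1/D$.

**Step 3: The distance $\Delta=\|R-R'\|_1$.** Apply the triangle inequality and sum over $e,x,y$ for each $\tau$. This gives

$$\Delta\le\frac\gamma D\sum_{\sigma,r}\mathbb E\left[\mathbf 1\{\sigma\}\,\big|\Lambda^{a'-b'-D}-w(x_i,y_i)\big|\right].$$

The expectation now involves only honest variables, so it does not depend on $z$.

In a bad round, the absolute value is at most 1. In a good round it vanishes unless $b'=D-1$. That happens for exactly one $r$, and then $a'-b'\le0$, so the absolute value is at most $w(x_i,y_i)$. Hence

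$$\Delta\le\gamma\sum_i\Pr[\text{round }i\text{ is reached and bad}]+\frac{\|R'\|_1}{D}.$$

A bad round that is reached causes an abort with probability $1-\gamma$. These abort events are disjoint, so the sum over $i$ is at most $1/(1-\gamma)$. Also $\|R'\|_1\le1+\Delta$. Thus

$$\Delta\le\frac1{D-1}+\frac{1+\Delta}{D},\qquad\text{which gives}\qquad\Delta\le\frac{2D-1}{(D-1)^2}\le\frac4D .$$

**Step 4: Conclusion.** By Step 2 and the triangle inequality, the quantity (2) is at most $\Delta$ for either key. The keys differ with probability at most $\Delta+(1+\Delta)/D\le6/D\le\varepsilon$. These bounds hold for every $n$.

The honest box never fails a test. Each round that is reached is accepted with probability at least $\gamma\Lambda^{1-2D}>0$. For large $n$, the protocol therefore accepts with probability at least $1-\varepsilon$. ∎
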